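\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\title[Different indices obstruct specification]{A short proof that different indices obstruct specification in partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sumi, Varandas and Yamamoto proved that a partially hyperbolic attractor of a $C^1$ flow fails the weak specification property if it contains one hyperbolic critical element of stable index $\dim E^s$ and another of larger index. We give a proof in three short lemmas. It needs no stable lamination over the attractor, and it treats singularities and periodic orbits together. The only theorems it quotes are the stable manifold theorem for a single hyperbolic orbit and invariance of domain. The same proof excludes the weaker gluing orbit property.
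\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $X_t$, and let $\Lambda$ be a compact invariant set. We use the definitions of \cite{SVY}.

The set $\Lambda$ is an \emph{attractor} if it is transitive and $\Lambda=\bigcap_{t\ge0}X_t(V)$ for an open set $V$ with $X_t(\overline V)\subset V$ for $t>0$. It is \emph{partially hyperbolic} if there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$ and constants $C>0$, $\lambda\in(0,1)$ such that, for $x\in\Lambda$ and $t\ge 0$,
\begin{equation}\label{ph}
\|DX_t|E^s_x\|\le C\lambda^t,\qquad
\|DX_t|E^s_x\|\,\|(DX_t|E^c_x)^{-1}\|\le C\lambda^t .
\end{equation}
It has the \emph{weak specification property} if for each $\eps>0$ there is $T(\eps)>0$ with the following property. Given $x,y\in\Lambda$ and compact intervals $I,J$ with $\min J-\max I\ge T(\eps)$, some $z\in\Lambda$ satisfies $d(X_tz,X_ty)<\eps$ for $t\in I$ and $d(X_tz,X_tx)<\eps$ for $t\in J$.

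A \emph{critical element} $c$ is a singularity or a periodic point, so its orbit $\Orb(c)$ is a point or an embedded circle. If $c$ is hyperbolic, we write $F^s\oplus\R X\oplus F^u$ for the hyperbolic splitting along $\Orb(c)$, and put
\[
W^{ss}(c)=\{x\in M: d(X_tx,X_tc)\to0\text{ as }t\to+\infty\},\qquad
\ind c=\dim F^s=\dim W^{ss}(c).
\]

\begin{theorem}[{\cite[Theorem B]{SVY}}]\label{main}
Let $\Lambda$ be a partially hyperbolic attractor containing hyperbolic critical elements $p$ and $q$ with $\dim E^s=\ind p<\ind q$. Then $\Lambda$ does not have the weak specification property.
\end{theorem}

\begin{corollary}[{\cite[Theorem A]{SVY}}]\label{sect}
A sectional-hyperbolic attractor with the weak specification property is hyperbolic.
\end{corollary}

\subsection*{Previous work}
Arbieto, Senos and Sodero \cite{AST} showed that \emph{robust} weak specification on an isolated set implies hyperbolicity. They asked which geometric Lorenz attractors have weak specification. By Theorem~\ref{main}, none does. Sumi, Varandas and Yamamoto first proved a version for diffeomorphisms \cite{SVYd}, building on work of Bonatti, D\'iaz and Turcat on shadowing \cite{BDT}. Bomfim, Torres and Varandas \cite{BTV} extended that version to the gluing orbit property of \cite{BV}. Wen and Wen \cite{WW} excluded a different property, shadowing, for nontrivial chain transitive singular hyperbolic sets with a singularity.

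The only earlier proof of Theorem~\ref{main} that I know is the one in \cite[Sections 3 and 4]{SVY}. It starts from an adapted metric and Ma\~n\'e's family of stable discs, and shows that these discs form a flow-invariant lamination (Lemmas 3.6--3.8 there). It proves a flow version of an estimate from \cite{BDT}, which locates shadowing points inside stable leaves (Proposition 3.9). It then builds product boxes, thickens $W^u(q)$ to centre discs, and projects them by holonomy (Lemmas 3.4, 3.5, 3.10, 3.11). Finally it treats four cases, according to whether $p$ and $q$ are singular or periodic.

\subsection*{What is new}
The proof in Section~\ref{proof} replaces all these steps by one inequality between distances (Lemma~\ref{slow}). The inequality yields a closed relation on $\Lambda$ that is one-to-one between local unstable sets (Lemma~\ref{unique}). Specification relates every point to a fixed compact piece of the unstable manifold of $q$ (Lemma~\ref{exist}). A compact one-to-one relation is the graph of a homeomorphism, and comparing dimensions ends the proof. Section~\ref{more} records a stronger statement that the same argument proves.

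Two ideas are kept from \cite{BDT,SVYd,SVY}: using the density of the stable manifold of $p$, and comparing unstable dimensions. Lemma~\ref{slow} is a metric form of the classical invariance of cones. The relation is suggested by the description of strong stable leaves through contraction rates \cite{HPS}, but we never need such leaves to exist.

\section{Conventions and standard facts}\label{facts}

Embed $M$ in some $\R^N$, and measure distances and vectors by the Euclidean norm $|\cdot|$. By compactness, this changes only the constants in the definitions. We use the following fact from calculus.

\begin{itemize}
\item[(C)] Let $y^k\ne z^k$ lie in an embedded $C^1$ submanifold $P\subset M$, and let both sequences converge to $b\in P$. Along a subsequence, $(y^k-z^k)/|y^k-z^k|$ tends to a unit vector $w\in T_bP$. Along it, $|g(y^k)-g(z^k)|/|y^k-z^k|\to|Dg\,w|$ for every $C^1$ map $g\colon M\to M$.
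\end{itemize}

The stable manifold theorem for a hyperbolic critical element $c$, with asymptotic phase, gives the following for all small $r>0$. See \cite[Chapter IX]{H} and \cite[Theorem 4.1]{HPS}.

\begin{itemize}
\item[(S1)] A point whose forward orbit eventually stays within $r$ of $\Orb(c)$ lies in $W^{ss}(c')$ for some $c'\in\Orb(c)$.
\item[(S2)] Each $c'\in\Orb(c)$ has a local strong stable disc, which is $C^1$, embedded, and tangent to $F^s$ at $c'$. If $x\in W^{ss}(c')$, this disc contains $X_tx$ for all large $t$ such that $X_tc'=c'$.
\item[(U)] The local unstable manifold of $\Orb(c)$ is an embedded submanifold of dimension
\[
u(c)=\dim M-\ind c ,
\]
whose points tend to $\Orb(c)$ as $t\to-\infty$. The set $\{z\in M:|X_tz-X_tc|\le r\text{ for all }t\le0\}$ is a neighbourhood of $c$ in this submanifold. In particular, this set contains a $u(c)$-dimensional disc and embeds in $\R^{u(c)}$.
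\end{itemize}
(The set in (U) is a neighbourhood because it contains $X_sw$ whenever $|s|$ is small and $w$ is near $c$ in the local strong unstable disc.) These statements hold for singularities and periodic points alike.

For $x\in\Lambda$, define the compact sets
\begin{align*}
S_r(x)&=\{z\in\Lambda:|X_tz-X_tx|\le r\text{ for all }t\ge0\},\\
U_r(x)&=\{z\in\Lambda:|X_tz-X_tx|\le r\text{ for all }t\le0\}.
\end{align*}
Weak specification implies
\begin{equation}\label{spec}
X_{T(\eps)}\big(U_\eps(y)\big)\cap S_\eps(x)\ne\emptyset
\qquad\text{for all }x,y\in\Lambda\text{ and }\eps>0.
\end{equation}
To see this, put $T=T(\eps)$, follow the orbit of $y$ on $[-R,0]$ and that of $X_{-T}x$ on $[T,T+R]$, and take a limit point as $R\to\infty$.

\section{Proof of Theorem \ref{main}}\label{proof}

Assume, for a contradiction, that \eqref{spec} holds.

Let $L\ge1$ bound the norms of the projections $v\mapsto v^s$ and $v\mapsto v^c$ of the splitting. Choose $\tau>0$ with $X_\tau p=p$ and $C\lambda^\tau\le1/(10L^2)$. Put $f=X_\tau$ and write $x_n=f^n(x)$. Since $\dim E^s<\ind q$, we have $E^c\neq0$. So we can define a positive continuous function on $\Lambda$ by
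\[
a(x)=\frac1{5L}\min\big\{1,\ \|(Df|E^c_x)^{-1}\|^{-1}\big\}\le\frac15 .
\]
By \eqref{ph},
\begin{equation}\label{gap}
|Df\,v|\le\frac{a(x)}{2L}\,|v|\quad(v\in E^s_x),\qquad
|Df\,v|\ge5L\,a(x)\,|v|\quad(v\in E^c_x).
\end{equation}
Call a pair $(y,z)\in\Lambda^2$ \emph{fast} if
\[
|y_1-z_1|\le\min\{a(y),a(z)\}\,|y-z|,
\]
and \emph{slow} otherwise. The two points of a slow pair are distinct.

\begin{lemma}[Nearby slow pairs stay slow]\label{slow}
For all small $\delta>0$ the following holds. If $x,y,z\in\Lambda$ are pairwise within $2\delta$ and $(y_{-1},z_{-1})$ is slow, then
\[
|y_1-z_1|>2a(x)\,|y-z|.
\]
In particular, taking $x=y$, the pair $(y,z)$ is slow.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $x^k,y^k,z^k$ that all converge to one point $b\in\Lambda$. Applying (C) to $f^{-1}$ and $f$ gives a unit vector $w\in T_bM$ such that, with $v=Df^{-1}w$,
\[
a(b_{-1})\,|v|\le1\qquad\text{and}\qquad|Df\,w|\le2a(b).
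\]
The first inequality and \eqref{gap} give $|w^s|=|Df\,v^s|\le\frac12a(b_{-1})|v|\le\frac12$. Hence $|w^c|\ge\frac12$, and so $L|Df\,w|\ge|Df\,w^c|\ge\frac52La(b)$. This contradicts the second inequality.
\end{proof}

Fix such a $\delta$, small enough that (S1) and (U) hold for $p$ and $q$ whenever $r\le\delta$. For $x,y\in\Lambda$, write
\[
x\sim y\quad\text{if}\quad |x-y|\le\delta\ \text{ and }\ (x_n,y_n)\text{ is fast for every }n\ge0 .
\]
This relation is symmetric, and it is closed in $\Lambda^2$. Call a set $B\subset\Lambda$ \emph{past-small} if $\diam X_t(B)\le2\delta$ for all $t\le0$. Every set $U_\delta(x)$ is past-small.

\begin{lemma}[Uniqueness]\label{unique}
If $x\sim y$, $x\sim z$ and $\{y,z\}$ is past-small, then $y=z$.
\end{lemma}

\begin{proof}
Put $A_n=a(x_0)\cdots a(x_{n-1})$, with $A_0=1$. For $n\ge0$, both $y_n$ and $z_n$ are within $\delta A_n\le\delta$ of $x_n$. In particular $|y_n-z_n|\le2\delta$ for all $n\in\mathbb Z$.

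Suppose $y\neq z$. Some pair $(y_{-n},z_{-n})$ with $n\ge1$ is slow, since otherwise $|y-z|\le2\delta\,5^{-n}$ for every $n$. By Lemma~\ref{slow}, all later pairs are slow. Lemma~\ref{slow} therefore applies to $x_n,y_n,z_n$ for every $n\ge0$, and gives
\[
2^nA_n|y-z|\le|y_n-z_n|\le2\delta A_n .
\]
This is false for large $n$.
\end{proof}

\begin{lemma}[Existence]\label{exist}
There is $T>0$ such that every $x\in\Lambda$ satisfies $x\sim z$ for some $z$ in the compact set $K=X_T(U_\delta(q))$.
\end{lemma}

\begin{proof}
Since $\Orb(p)$ is a point or an embedded circle, there is $\eps\in(0,\delta/2]$ with the following property. If $p',p''\in\Orb(p)$ are within $\eps$, then $p'=X_sp''$ for some $s$ such that $X_s$ moves no point of $M$ by more than $\delta/2$. Let $T=T(\eps)$.

By \eqref{spec}, for any $x\in\Lambda$ and $0<r\le\delta$, some point of $\Lambda$ within $r$ of $x$ has an orbit that enters $S_r(p)$. By (S1), the points of $\Lambda$ lying in some $W^{ss}(p')$, $p'\in\Orb(p)$, are therefore dense in $\Lambda$. As $K$ is compact and $\sim$ is closed, it suffices to treat $x\in\Lambda\cap W^{ss}(p')$.

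By \eqref{spec}, there is $y\in U_\eps(q)$ with $X_Ty\in S_\eps(x)$. By (S1), $X_Ty\in W^{ss}(p'')$ for some $p''\in\Orb(p)$. The $f$-orbits of $x$ and $X_Ty$ converge to $p'$ and $p''$, so $|p'-p''|\le\eps$. Take $s$ as above and put $z=X_{T+s}y$. Then $X_sy\in U_\delta(q)$, and
\[
z\in K\cap S_\delta(x)\cap W^{ss}(p').
\]

We claim that $x\sim z$. If not, some pair $(x_n,z_n)$ with $n\ge0$ is slow, and by Lemma~\ref{slow} so are all later pairs. By (S2), $x_n$ and $z_n$ converge to $p'$ inside a $C^1$ disc tangent to $F^s_{p'}$. So (C) gives a unit vector $w\in F^s_{p'}$ with $|Df\,w|\ge a(p')$. Vectors of $E^s$ are contracted, so $E^s_{p'}\subset F^s_{p'}$, and equality holds because $\ind p=\dim E^s$. Thus $w$ contradicts \eqref{gap}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Write $U_\delta(q)$ as a finite union of compact sets so small that their images under $X_t$, $0\le t\le T$, have diameter at most $2\delta$. Their images $K_i$ under $X_T$ are past-small and cover $K$.

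By Lemma~\ref{unique} and the symmetry of $\sim$, the compact set
\[
\{(x,z)\in U_\delta(p)\times K_i: x\sim z\}
\]
projects injectively to each factor. Its two projections are therefore compact and homeomorphic. By Lemma~\ref{exist}, the first projections cover $U_\delta(p)$ as $i$ varies. Hence
\begin{equation}\label{cover}
U_\delta(p)\text{ is a finite union of compact sets, each of which embeds in }U_\delta(q).
\end{equation}

Now we use that $\Lambda$ is an attractor. A point whose backward orbit tends to $\Orb(p)$ lies in the decreasing sets $X_t(V)$ for all large $t$, and hence in $\Lambda$. So by (U), $U_\delta(p)$ contains a disc of dimension $u(p)$. When finitely many closed sets cover a disc, one of them contains a smaller disc of the same dimension. By \eqref{cover} and (U), this smaller disc embeds in $\R^{u(q)}$. Since $u(q)<u(p)$, this contradicts Brouwer's invariance of domain theorem.
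\end{proof}

\section{Sectional-hyperbolic attractors}\label{sh}

A partially hyperbolic set is \emph{sectional-hyperbolic} if its singularities are hyperbolic, $\dim E^c\ge2$, and $DX_t$ expands area at a uniform exponential rate on every $2$-plane in $E^c$. As in \cite{SVY}, Corollary~\ref{sect} follows from Theorem~\ref{main} and two known facts, neither of which concerns specification.
\begin{itemize}
\item A sectional-hyperbolic set without singularities is hyperbolic (see \cite{MM}).
\item Every sectional-hyperbolic Lyapunov stable set contains a nontrivial homoclinic class \cite[Theorem 1.1]{ALM}. In particular, every sectional-hyperbolic attractor contains a hyperbolic periodic point.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{sect}]
Suppose $\Lambda$ is not hyperbolic. Then it contains a hyperbolic singularity $q$ and a hyperbolic periodic point $p$. At both points $E^s\subset F^s$, so the index equals $\dim E^s+\dim(F^s\cap E^c)$. Also $X(x)\in E^c_x$ on $\Lambda$: the component $X^s$ is bounded and invariant, so $|X^s(x)|\le C\lambda^t|X^s(X_{-t}x)|\to0$.

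A nonzero vector in $F^s_p\cap E^c_p$ would span with $X(p)$ a plane in $E^c_p$ whose area is contracted. Hence $\ind p=\dim E^s$.

By \eqref{spec} and (S1), $W^{ss}(q)\cap\Lambda$ has points arbitrarily near $p$, so it contains a regular point $x$. For large $t$, the unit vectors $X(X_tx)/|X(X_tx)|$ lie in $E^c$ and are tangent to the local stable disc of $q$. They accumulate on a unit vector in $F^s_q\cap E^c_q$. Hence $\ind q>\dim E^s$, contradicting Theorem~\ref{main}.
\end{proof}

\section{What else the proof gives}\label{more}

Say that $\Lambda$ has \emph{two-segment gluing} if for each $\eps>0$ there is $T>0$ with the following property. For all $x,y\in\Lambda$ and $R>0$ there are $z\in\Lambda$ and a gap $g\in[0,T]$ such that
\[
|X_{-t}z-X_{-t}y|\le\eps\quad\text{and}\quad|X_{g+t}z-X_tx|\le\eps\qquad(0\le t\le R).
\]
Weak specification implies this, and so does the gluing orbit property of \cite{BV}.

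\begin{theorem}
Let $\Lambda$ be a partially hyperbolic set with $E^c\ne0$, not necessarily an attractor. Suppose that it has two-segment gluing and contains a hyperbolic critical element $p$ with $\ind p=\dim E^s$. Then, for all small $\delta>0$ and all $y,y'\in\Lambda$, the set $U_\delta(y)$ is a finite union of compact sets, each of which embeds in $U_\delta(y')$.

Moreover, Theorem~\ref{main} and Corollary~\ref{sect} hold with two-segment gluing in place of weak specification.
\end{theorem}

\begin{proof}
Apply the hypothesis with $\eps/2$, take a limit point of $(z,g)$ as $R\to\infty$, and round $g$ to a sufficiently fine finite grid $G(\eps)\subset[0,T]$. This gives \eqref{spec} with $T(\eps)$ replaced by some $g\in G(\eps)$ depending on the two points.

Lemmas~\ref{slow} and~\ref{unique} do not use \eqref{spec}. The proof of Lemma~\ref{exist} uses nothing about $q$ except that $q\in\Lambda$, so it applies with the compact set $K=\bigcup_{g\in G(\eps)}X_g(U_\delta(y'))$. Cut each of these finitely many sets into compact past-small pieces, as before. The derivation of \eqref{cover} uses only that $U_\delta(p)$ is compact and past-small, so it applies to $U_\delta(y)$. This proves the first assertion.

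For the second, take $y=p$ and $y'=q$. The last paragraph of Section~\ref{proof} and the proof in Section~\ref{sh} then apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} A. Arbieto, A. M. L\'opez B. and C. A. Morales, \emph{Homoclinic classes for sectional-hyperbolic sets}, Kyoto J. Math. \textbf{56} (2016); arXiv:1408.3947.

\bibitem{AST} A. Arbieto, L. Senos and T. Sodero, \emph{The specification property for flows from the robust and generic viewpoint}, J. Differential Equations \textbf{253} (2012), 1893--1909.

\bibitem{BTV} T. Bomfim, M. J. Torres and P. Varandas, \emph{The gluing orbit property and partial hyperbolicity}, J. Differential Equations \textbf{272} (2021).

\bibitem{BV} T. Bomfim and P. Varandas, \emph{The gluing orbit property, uniform hyperbolicity and large deviations principles for semiflows}, J. Differential Equations \textbf{267} (2019); arXiv:1507.03905.

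\bibitem{BDT} C. Bonatti, L. J. D\'iaz and G. Turcat, \emph{Pas de ``shadowing lemma'' pour des dynamiques partiellement hyperboliques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 587--592.

\bibitem{H} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. \textbf{583}, Springer, Berlin, 1977.

\bibitem{MM} R. Metzger and C. Morales, \emph{Sectional-hyperbolic systems}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1587--1597.

\bibitem{SVYd} N. Sumi, P. Varandas and K. Yamamoto, \emph{Partial hyperbolicity and specification}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1307.1182.

\bibitem{SVY} N. Sumi, P. Varandas and K. Yamamoto, \emph{Specification and partial hyperbolicity for flows}, Dyn. Syst. \textbf{30} (2015); arXiv:1502.00745. Numbering refers to the arXiv version.

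\bibitem{WW} X. Wen and L. Wen, \emph{No-shadowing for singular hyperbolic sets with a singularity}, Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:2003.05165.

\end{thebibliography}
\end{document}
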